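\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}
\title{Optimal spectral convergence bounds for bounded semigroups and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, how slowly a bounded semigroup can approach its asymptotic evolution when the degree of the minimal polynomial and the subdominant spectral radius are given. The result holds for all values of these parameters and at all times, and it gives convergence bounds for classical and quantum Markov chains without a dimensional prefactor. For a fully prescribed spectrum we strengthen the main theorem of Szehr, Reeb and Wolf. Finally, we show that the mixing time of a classical chain, reversible or not, is at most its Kemeny constant plus an error term. Consequently, the largest mixing time of a chain with $D$ states and absolute spectral gap $\gamma$ is $(1+o(1))D/\gamma$. This answers a question of Jerison, with the optimal constant.
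\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical or quantum Markov chain is usually run in order to reach its stationary regime, and the eigenvalues of the transition map are often the only available information on how long this takes. The largest subdominant eigenvalue fixes the exponential rate of convergence, but the decay may begin only after a long delay. This article determines how long the delay and how large the prefactor can be.

Let $\cT$ be a linear map with $\|\cT^k\|\le C$ for all $k$, and let $\cT_\infty$ be its part belonging to the unimodular eigenvalues. Write $N$ for the degree of the minimal polynomial of $\cT-\cT_\infty$, $B$ for the associated Blaschke product and $\mu$ for the spectral radius of $\cT-\cT_\infty$. Szehr, Reeb and Wolf \cite[Theorem IV.3]{SRW} proved that, if $s=\mu(1+1/n)<1$, then
\begin{align}
\|\cT^n-\cT_\infty^n\|\le \mu^{n+1}\,\frac{4Ce^2\sqrt N(N+1)}{n(1-s)^{3/2}}\,\max_{|z|=s}\frac1{|B(z)|},\label{SRW}
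\end{align}
and they asked whether this estimate is optimal.

Before stating our results we recall two lines of earlier work. The first expresses high powers through low ones by means of the companion matrix. It goes back at least to Young \cite{Young}. In this way Jerison \cite{Jerison} showed that a classical chain with $D$ states mixes in time $O(Dt_{\rm rel}(1+\log t_{\rm rel}))$, where $t_{\rm rel}=1/(1-\mu)$, and he asked whether the logarithm is needed. For reversible chains he obtained $(2+o(1))Dt_{\rm rel}$, and $(1+o(1))Dt_{\rm rel}$ if in addition the spectrum is non-negative.

The second line, to which \eqref{SRW} belongs, is Nikolski's interpolation method in the Wiener algebra \cite{Nik}. It has led to resolvent estimates \cite{Szehr,SZ} and to the sharp asymptotics in Sch\"affer's problem on inverses \cite{SZ,HSZ}. The resolvent estimates can be turned into bounds on powers by Spijker's lemma. This already removes Jerison's logarithm, although we have not seen it stated, but it leaves a power of $N$ in the prefactor.

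Our main result, Theorem~\ref{optimal}, implies that for $N\ge2$
\begin{align}
\|\cT^n-\cT_\infty^n\|\le KC\min_{\mu<s\le1}\ s^n\left(\frac{1-\mu s}{s-\mu}\right)^{N-1}\label{headline}
\end{align}
with an \emph{absolute} constant $K$. For every $N$, every $n$ and every $\mu\ge1/2$ a single Jordan block attains this bound up to an absolute constant. For smaller $\mu$ the theorem supplies the factor that makes the bound sharp there too. A related phenomenon was found by Pt\'ak \cite{Ptak}: for Hilbert space contractions and the exponent $n=N$, coinciding eigenvalues are extremal.

Section~\ref{prel} reduces the problem to one about recurrent sequences. In Section~\ref{main} we first improve \eqref{SRW} for every individual spectrum and then prove the optimal bound. It shows that in the worst case the decay begins near time $N(1+\mu)/(1-\mu)$. In Section~\ref{positivity} we prove that for stochastic matrices the factor $1+\mu$ can be replaced by $1$, which is again optimal.

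\section{Preliminaries}\label{prel}

\subsection{Bounded semigroups and Markov chains}

Throughout, $\cT$ acts on a finite-dimensional real or complex vector space, and $\sup_{k\ge0}\|\cT^k\|\le C$ for some norm on the space of linear maps. Stochastic matrices in the $1\to1$ norm and quantum channels in the diamond norm are examples with $C=1$. Let $Q$ be the spectral projection for the eigenvalues in the open unit disc, and put $\cT_\infty=\cT(I-Q)$. Then $\cT^n-\cT_\infty^n=\cT^nQ$ for $n\ge1$. The projection $I-Q$ is a limit of powers of $\cT$ \cite[Lemma III.1]{SRW}. Hence $\|\cT^kQ\|\le2C$ for all $k\ge0$.

The letters $K$ and $c$ denote positive absolute constants, which may change from line to line. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants only.

\subsection{Spectral data and recurrent sequences}

Let $m(z)=\prod_{i=1}^N(z-\lambda_i)=\sum_jm_jz^j$ with $|\lambda_i|\le\mu<1$, and let
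\[
B(z)=\prod_{i=1}^N\frac{z-\lambda_i}{1-\bar\lambda_iz}=\sum_{k\ge0}\hat B(k)z^k .
\]
We write $\cS_m$ for the space of sequences $(x_k)_{k\ge0}$ with $\sum_jm_jx_{k+j}=0$ for all $k$, and set
\[
\phi_n(m)=\max\{|x_n|:\ x\in\cS_m,\ \|x\|_\infty\le1\}.
\]
By duality, $\phi_n(m)$ is the Wiener algebra quotient norm $\|z^n\|_{W/mW}$ studied in \cite{SRW}. It is at most $1$, it is non-increasing in $n$, and it does not decrease if factors are added to $m$. The following is a form of Nikolski's principle \cite{Nik}.

\begin{lemma}\label{reduce}
If $m(\cT)Q=0$, in particular if $m$ is the minimal polynomial of $\cT-\cT_\infty$, then
\[
\|\cT^n-\cT_\infty^n\|\le2C\phi_n(m)\qquad(n\ge1).
\]
Conversely, the backward shift $S$ on $(\cS_m,\|\cdot\|_\infty)$ is a contraction with minimal polynomial $m$ and $\|S^n\|=\phi_n(m)$.
\end{lemma}
\begin{proof}
For a linear functional $\ell$ of norm one, the sequence $\ell(\cT^kQ)$ lies in $\cS_m$ and is bounded by $2C$. The converse follows from the definition of $\phi_n$.
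\end{proof}

We shall also use Spijker's lemma \cite{Spijker}. If $f$ is a quotient of polynomials of degree at most $N$ without poles on $|z|=R$, then $\int_{|z|=R}|f'|\,|dz|\le2\pi N\max_{|z|=R}|f|$. After an integration by parts this gives
\begin{align}
\Big|\frac1{2\pi i}\oint_{|z|=R}z^jf(z)\,dz\Big|\le\frac{NR^{j+1}}{|j+1|}\max_{|z|=R}|f|\qquad(j\in\mathbb Z,\ j\ne-1).\label{spijker}
\end{align}

\section{Main result: Optimal spectral bounds}\label{main}

\subsection{Bounds for a given spectrum}

The classical area formula reads $\sum_kk|\hat B(k)|^2=N$. We show that the tail of this series controls the convergence.

\begin{theorem}\label{area}
Let $\rho_n=\sum_{k>n}|\hat B(k)|^2$ and $\tau=\max_{|z|=1}|B'(z)|$. For all $n\ge0$,
\begin{align}
\rho_n\le\phi_n(m)^2\le\min\Big\{\sum_{k>n}k|\hat B(k)|^2,\ 2\tau\rho_n\Big\}.\label{tail}
\end{align}
Consequently, if $m(\cT)Q=0$, then for all $n\ge1$ and all $s\in(\mu,1)$,
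\begin{align}
\|\cT^n-\cT_\infty^n\|\le2C\sqrt N\,\min\Big\{1,\frac{\sqrt2\,N}{(n+1)(1-s)}\Big\}\,s^{n+1}\max_{|z|=s}\frac1{|B(z)|}.\label{newbound}
\end{align}
\end{theorem}

At the radius $s=\mu(1+1/n)$, the right-hand side of \eqref{newbound} is at most that of \eqref{SRW} multiplied by
\[
\frac{\sqrt{1-s}}{2e}\,\min\Big\{\sqrt2,\ \frac{(n+1)(1-s)}N\Big\}.
\]
So \eqref{newbound} is stronger for all parameters. It also replaces the prefactor $4Ce\sqrt N(1-s)^{-3/2}$ of the geometric estimate \cite[Corollary IV.5]{SRW} by $2C\sqrt N$. For each spectrum, \eqref{tail} determines $\phi_n(m)$ up to a factor independent of $n$.

\begin{proof}
Since $mH^2=BH^2$, the space $\cS_m$ is the orthogonal complement in $\ell^2$ of the orthonormal sequences $(\overline{\hat B(k-j)})_{k\ge0}$, $j\ge0$. Here $\hat B$ vanishes at negative integers. Evaluation at $n$ therefore has squared norm $1-\sum_{k\le n}|\hat B(k)|^2=\rho_n$ on $(\cS_m,\|\cdot\|_2)$. As $\|x\|_\infty\le\|x\|_2$, the lower bound follows.

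Now let $x\in\cS_m$ with $\|x\|_\infty\le1$, and put $A=\|x\|_2^2$. Then $|x_j|^2\le\rho_jA$ for all $j$. With $E=\sum_{k>n}k|\hat B(k)|^2$ and $E'=\sum_{j>n}\rho_j$ we have
\[
A\le n+1+E'A,\qquad E=(n+1)\rho_n+E'.
\]
If $E<1$, it follows that $|x_n|^2\le\rho_nA\le(E-E')/(1-E')\le E$. If $E\ge1$, this bound is trivial.

Next let $X(w)=\sum_kx_kw^k$ and $B^\#(w)=\overline{B(\bar w)}$. By the orthogonality above, $B^\#\bar X$ has only positive frequencies on the unit circle. Pairing this function with its angular derivative gives
\[
A\le\frac1{2\pi}\int_0^{2\pi}|(B^\#)'|\,|X|^2\,d\theta-\sum_kk|x_k|^2 .
\]
Hence $\sum_k(k+1)|x_k|^2\le\tau A$. The left-hand side equals $\sum_j\sum_{k\ge j}|x_k|^2$, which is at least $\sum_{j\ge0}(A-j)_+\ge A^2/2$. Thus $A\le2\tau$, and \eqref{tail} is proved.

Finally, let $L=\max_{|z|=s}1/|B(z)|=\max_{|w|=1/s}|B(w)|$. The function $B$ maps the disc $|w|<1/s$ into a disc of radius $L$ and takes each value at most $N$ times. Comparing areas,
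\[
\sum_kk|\hat B(k)|^2s^{-2k}\le NL^2 .
\]
This gives $E\le Ns^{2n+2}L^2$. Moreover, \eqref{spijker} gives $|\hat B(k)|\le Ns^kL/k$, and $\tau\le N\frac{1+s}{1-s}$. Therefore
\[
2\tau\rho_n\le\frac{2N^3s^{2n+2}L^2}{(n+1)^2(1-s)^2}.
\]
Lemma~\ref{reduce} completes the proof.
\end{proof}

\subsection{The optimal bound for given degree and spectral radius}

Put $M=N-1$ and $b(s)=(s-\mu)/(1-\mu s)$. The cases $N=1$ and $\mu=0$ are elementary, and we leave them aside.

\begin{theorem}\label{optimal}
Let $N\ge2$, $0<\mu<1$ and $n\ge0$. Let $s$ minimize $s^nb(s)^{-M}$ on $(\mu,1]$, and put
\[
\Psi=s^nb(s)^{-M},\qquad \Theta=\min\Big\{1,\sqrt{s+\frac s{M\mu}}\Big\}.
\]
Then every $m$ of degree at most $N$ with zeros in $|z|\le\mu$ satisfies
\[
\phi_n(m)\le K\,\Theta\Psi,\qquad\text{whereas}\qquad\phi_n\big((z-\mu)^N\big)\ge c\,\Theta\Psi .
\]
\end{theorem}

Since $\sqrt\mu\le\Theta\le1$, Lemma~\ref{reduce} now gives \eqref{headline}, together with its sharpness for $\mu\ge1/2$. The theorem also locates the onset of the decay.

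\begin{corollary}\label{onset}
Let $m$ be as in Theorem~\ref{optimal}, let $m(\cT)Q=0$ and let $\ell>0$. Then
\[
\|\cT^n-\cT_\infty^n\|\le KCe^{-\ell}\qquad\text{for}\qquad n\ge\frac{(1+\mu)M+3M^{1/3}\ell^{2/3}+2\ell}{1-\mu}.
\]
On the other hand, some Banach space contraction $S$ with minimal polynomial $(z-\mu)^N$ has $\|S^n\|\ge c$ for all $n\le(1+\mu)M/(1-\mu)$.
\end{corollary}

For a quantum channel on $d\times d$ matrices, $d\ge2$, the corollary applies in diamond norm with $C=1$ and $N=d^2-1$. It requires neither detailed balance nor a unique or faithful fixed point.

We collect some facts for the proofs. For $s\in(\mu,1]$ write
\[
\gamma=1-\mu,\qquad\sigma=1-s,\qquad\delta=s-\mu,\qquad a=\sigma/\gamma,\qquad t=b(s).
\]
Since $\gamma\le1-\mu s\le1-\mu^2$, we have $a\le1-t$ and $\delta/\gamma\le2t$. The function
\[
\omega(s)=\frac{sb'(s)}{b(s)}=\frac{s(1-\mu^2)}{\delta(1-\mu s)}
\]
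decreases from $\infty$ to $\omega(1)=(1+\mu)/\gamma$. So the minimizer is $s=1$ if $n\le M\omega(1)$, and it solves $n=M\omega(s)$ otherwise. In both cases $n\le M\omega(s)$. Since
\[
\omega(s)-1=\frac{\mu(1-2\mu s+s^2)}{\delta(1-\mu s)}\le\frac{2\mu}\delta,
\]
the minimizer satisfies
\begin{align}
\frac s\mu\le1+\frac{2M}{n-M}\qquad\text{if }n>M.\label{ssmall}
\end{align}
For any $s$ with $a\le1/2$ we have $s\ge1/2$ and
\begin{align}
\omega(s)-\omega(1)=\omega(1)\frac{\mu\sigma^2}{\delta(1-\mu s)}\le\frac{4\mu a^2}\gamma,\qquad\omega(1)\le\frac{\log t}{\log s}\le\omega(s).\label{omega}
\end{align}
As $\log(1/s)\le2\sigma$, it follows that
\begin{align}
s^{M\omega(s)}t^{-M}\ge e^{-8M\mu a^3}\qquad\text{if }a\le1/2.\label{edge}
\end{align}

\begin{proof}[Proof of Corollary~\ref{onset}]
Choose $s$ such that $a=\frac12\min\{1,(\ell/M)^{1/3}\}$. By \eqref{omega} and the assumption on $n$,
\[
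\log(s^nt^{-M})\le-a\big(\gamma n-(1+\mu)M-4Ma^2\big)\le-\ell .
\]
For the second claim, note that $\Psi=\Theta=1$ when $n\le M\omega(1)$.
\end{proof}

\subsection{Proof of the upper bound}

The generating function of a sequence in $\cS_m$ can exceed $1/(\sigma|B|)$ by a factor that grows with $N$, but only on a short arc. We show that the two effects cancel.

We may assume $\deg m=N$. We may also assume that the minimizer satisfies $s<1$, since otherwise $\Theta\Psi=1$. Thus $n=M\omega(s)$. Let $x\in\cS_m$ with $\|x\|_\infty\le1$, and let $Y(\zeta)=\sum_kx_k\zeta^{-k}$ for $|\zeta|>\mu$. Write $\lambda_i=r_ie^{i\alpha_i}$ and let $d$ be the distance on $\mathbb R/2\pi\mathbb Z$. Put
\[
u_i(\theta)=\min\Big\{1,\ \frac{\mu-r_i}\delta+\frac{\mu s\,d(\theta,\alpha_i)^2}{\delta^2}\Big\},\qquad U=\sum_{i=1}^Nu_i,\qquad V=N\mu a^3 .
\]
Lemma~\ref{factor} in the appendix, applied to each factor of $B$, gives
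\begin{align}
|B(se^{i\theta})|&\ge t^Ne^{caU(\theta)},\label{Binside}\\
0\le N\omega(1)-|B'(e^{i(\theta+v)})|&\le\frac6\gamma\Big(U(\theta)+\frac{N\mu v^2}{\gamma^2}\Big).\label{Bboundary}
\end{align}

\emph{Step 1: A pointwise bound.} The functional $\cL(f)=\sum_k\hat f(k)x_k$ is defined on functions holomorphic near $|z|\le\mu$, and it vanishes on multiples of $m$. Fix $\zeta=se^{i\theta}$ and let
\[
\psi(z)=\frac{(1-s^2)^2}{(z-\zeta)(1-\bar\zeta z)^2},\qquad h=B\psi=\frac{B(\zeta)}{z-\zeta}+h_+ .
\]
The function $h_+$ is holomorphic near the closed unit disc. On the unit circle it is the part of $h$ with non-negative frequencies. From $\cL(h)=0$ we obtain $B(\zeta)Y(\zeta)/\zeta=\cL(h_+)$. Hence
\[
|Y(\zeta)|\le\frac s{|B(\zeta)|}\sum_{k\in\mathbb Z}|\hat h(k)|,
\]
where $\hat h(k)$ are the Fourier coefficients on the unit circle.

At $z=e^{i(\theta+v)}$ with $|v|\le\pi$ we have $|\psi|\lesssim\sigma^2(\sigma+|v|)^{-3}$ and $|\psi'|\le3|\psi|/\sigma$. In $L^2(dv)$ this gives $\|\psi\|_2\lesssim\sigma^{-1/2}$ and $\|v^2\psi\|_2\lesssim\sigma^{3/2}$. Since $\partial_vB=i|B'|B$, it follows from \eqref{Bboundary} that
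\[
\|\partial_vh-iN\omega(1)h\|_2\lesssim L\sigma^{-1/2},\qquad\text{where}\quad L=\frac{1+V+aU(\theta)}\sigma\ge1.
\]
As in Carlson's inequality, we apply Cauchy--Schwarz with the weights $1+(k-N\omega(1))^2/L^2$. Their reciprocals sum to at most $1+\pi L$, so $\sum_k|\hat h(k)|\lesssim\sqrt{L/\sigma}$. Combining this with \eqref{Binside} and decreasing $c$, we get
\begin{align}
|Y(se^{i\theta})|\le\Lambda e^{-caU(\theta)},\qquad\Lambda=\frac{Ks\sqrt{1+V}}{\sigma t^N}.\label{pointwise}
\end{align}

\emph{Step 2: Extracting the coefficient.} Let $y(\theta)=\re Y(se^{i\theta})$, so that $x_ns^{-n}=\pi^{-1}\int_0^{2\pi}y\,e^{in\theta}d\theta$. The function $y$ is a quotient of real trigonometric polynomials of degree at most $N$. Unless it is constant, it takes each value at most $2N$ times.

Put $\epsilon=e^{-caN}$, with $c$ as in \eqref{pointwise}, and let $y_1$ be $y$ truncated at the levels $\pm\Lambda\epsilon$. Then $y_1$ has total variation at most $4N\Lambda\epsilon$. By convexity of the exponential,
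\[
|y-y_1|\le\Lambda(e^{-caU}-\epsilon)\le\frac\Lambda N\sum_i\big(e^{-caNu_i}-\epsilon\big)\le\frac\Lambda N\sum_ie^{-caN\mu s\,d(\theta,\alpha_i)^2/\delta^2}.
\]
We integrate by parts in the contribution of $y_1$ and integrate $|y-y_1|$ directly. This yields
\[
|x_n|s^{-n}\lesssim\Lambda\Big(\frac{N\epsilon}n+\frac\delta{\sqrt{aN\mu s}}\Big).
\]
We have $N/n\le2\delta/s$, $\epsilon\lesssim(aN)^{-1/2}$ and $\mu\le s$. So the first term in the bracket is at most a constant times the second. Using $\sigma\sqrt{aN\mu}=\gamma\sqrt V$ and $\delta/\gamma\le2t$, we conclude that
\begin{align}
|x_n|\lesssim\Psi\sqrt{s(1+1/V)}.\label{almost}
\end{align}

\emph{Step 3: Conclusion.} If $a\ge1/2$, then $V\ge M\mu/8$, and $s\le3M\mu$ by \eqref{ssmall}. So \eqref{almost} is the claim. If $a<1/2$, then $\Theta\ge2^{-1/2}$. For $V\ge1$ we use \eqref{almost} again. For $V<1$ we use $|x_n|\le1\le e^8\Psi$, which follows from \eqref{edge}. \qed

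\subsection{Slow convergence: Proof of the lower bound}

In this subsection $\phi_n=\phi_n((z-\mu)^N)$. The admissible sequences are $p(k)\mu^k$, where $p$ is a polynomial of degree at most $M$. Let
\[
\beta(y)=\frac{\mu+y}{1+\mu y},\qquad\nu(y)=\frac{y\beta'(y)}{\beta(y)}=\frac{(1-\mu^2)y}{(\mu+y)(1+\mu y)} .
\]
Then $t=b(s)$ is equivalent to $s=\beta(t)$. In that case $\nu(t)=1/\omega(s)\le1$ and $s\asymp\mu+t$.

Our test sequences adapt a device of Szehr and Zarouf \cite{SZ}, who multiply a power of a Blaschke factor by $1-y^2$ to suppress its largest coefficients. We use $1-y^J$, with $J$ matched to the time $n$.

\begin{lemma}\label{test}
There is an absolute constant $V_0\ge1$ with the following property. Let $0<t<1$, $\eta=1-t$ and $s=\beta(t)$. If $M\mu\eta^3\ge V_0$ and $|n\nu(t)-M|\le1$, then $\phi_n\gtrsim\sqrt s\,s^nt^{-M}$.
\end{lemma}
\begin{proof}
Let $J$ be the least even integer with $J\ge1/\eta$. Then $J\le3/\eta\le M/2$ if $V_0$ is large. Let $x_k$ be the coefficient of $y^M$ in $(1-y^J)\beta(y)^k$. Expanding $\beta^k$ in powers of $\beta-\mu=O(y)$ shows that $x$ is admissible.

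\emph{Step 1: The uniform norm.} Write $\beta(e^{i\varphi})=e^{i\vartheta(\varphi)}$, so that
\[
x_k=\frac1\pi\re\int_0^\pi(1-e^{iJ\varphi})e^{i(k\vartheta-M\varphi)}\,d\varphi .
\]
On $[0,\pi]$ we have $\vartheta'=(1-\mu^2)/|1+\mu e^{i\varphi}|^2$ and $\vartheta''\ge\frac\mu2\vartheta'\sin\varphi$. Let $M'\in\{M,M-J\}$, and let $I\subset[v,\pi-v]$ be an interval. Where $k\vartheta'\le M/4$, the phase $k\vartheta-M'\varphi$ has a monotone derivative of modulus at least $M/4$. On the rest of $I$ its second derivative is $\gtrsim M\mu v$. The first and second derivative tests of van der Corput \cite[Ch.~VIII]{Stein} give
\[
\Big|\int_Ie^{i(k\vartheta-M'\varphi)}\,d\varphi\Big|\lesssim(M\mu v)^{-1/2}.
\]
Hence $[1/J,\pi-1/J]$ contributes $O(\sqrt{J/(M\mu)})$ to $x_k$. On $[0,1/J]$ we write $1-e^{iJ\varphi}=-iJ\int_0^\varphi e^{iJv}dv$ and exchange the integrals. The contribution is $\lesssim J\int_0^{1/J}(M\mu v)^{-1/2}dv$, which is of the same order. Since $J$ is even, $[\pi-1/J,\pi]$ is treated in the same way. Thus
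\begin{align}
\|x\|_\infty\lesssim(M\mu\eta)^{-1/2}.\label{sup}
\end{align}

\emph{Step 2: The value at $n$.} Cauchy's formula on $|y|=t$ gives
\[
x_n=\frac{s^nt^{-M}}{2\pi}\int_{-\pi}^\pi(1-t^Je^{iJ\varphi})F(\varphi)\,d\varphi,\qquad F(\varphi)=\Big(\frac{\beta(te^{i\varphi})}s\Big)^ne^{-iM\varphi}.
\]
We compute
\[
y\nu'(y)=\frac{\mu(1-\mu^2)y(1-y^2)}{(\mu+y)^2(1+\mu y)^2},\qquad\Gamma:=nt\nu'(t)\asymp\frac{M\mu\eta}s .
\]
In particular $\eta^2\Gamma\gtrsim V_0$. The identity $|\beta(y)|^2=1-(1-\mu^2)(1-t^2)/|1+\mu y|^2$ on $|y|=t$ shows that
\[
|F(\varphi)|\le e^{-2\Gamma\sin^2(\varphi/2)}.
\]
For $|\varphi|\le\pi/2$ let $g=\log F$, with $g(0)=0$. Then $|g'(0)|\le1$ and $g''(0)=-\Gamma$. In this range $y=te^{i\varphi}$ satisfies $|\mu+y|\ge\max\{\mu,t\}$ and $|1+\mu y|\ge1$. Differentiating $y\nu'(y)$ therefore gives $|g'''|\lesssim M\mu/s\asymp\Gamma/\eta$.

Substitute $\varphi=v/\sqrt\Gamma$. Then $g=-v^2/2+O((|v|+|v|^3)/\sqrt{V_0})$ and $J\varphi=O(|v|/\sqrt{V_0})$, and the integrand is bounded by $2e^{-cv^2}$. So $\sqrt\Gamma$ times the integral equals $(1-t^J)\sqrt{2\pi}+o(1)$ as $V_0\to\infty$, uniformly in all parameters. Since $1-t^J\ge1-1/e$, a large $V_0$ ensures $|x_n|\gtrsim s^nt^{-M}\Gamma^{-1/2}$. Dividing by \eqref{sup} proves the lemma.
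\end{proof}

We return to Theorem~\ref{optimal}. Let $s$ be the minimizer and $t=b(s)$.

\emph{Case 1: $M\mu\ge8V_0$.} Here $\Theta\le\sqrt{2s}$. Let $\eta_0=(V_0/(M\mu))^{1/3}\le1/2$ and $t_0=1-\eta_0$. If $t\le t_0$, then $n\nu(t)=M$, and Lemma~\ref{test} gives the claim. If $t>t_0$, put $s_0=\beta(t_0)$ and $n_0=\lceil M\omega(s_0)\rceil$, so that $n\le n_0$. Since $(1-s_0)/\gamma\le\eta_0$, Lemma~\ref{test} and \eqref{edge} give
\[
\phi_n\ge\phi_{n_0}\gtrsim s_0^{3/2}e^{-8V_0}\gtrsim1\ge\Theta\Psi .
\]

\emph{Case 2: $M\mu<8V_0$.} We use the admissible sequence $x_k=\sum_{j\le M}\binom kj\gamma^j\mu^{k-j}$, which takes values in $[0,1]$. If $n\gamma\le M$, then $x_n\ge1/2$, because the binomial distribution has a median at most $\lceil n\gamma\rceil$.

Otherwise let $j=n-M$ and $s_1=\mu n/j\in(\mu,1)$. From $b(s_1)\ge(s_1-\mu)/(1-\mu^2)$ and Stirling's formula,
\[
\Psi\le s_1^nb(s_1)^{-M}\le(1+\mu)^M\gamma^M\mu^j\frac{n^n}{M^Mj^j}\lesssim\sqrt{\frac{Mj}n}\binom nM\gamma^M\mu^j\le\sqrt{\frac{Mj}n}\,x_n .
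\]
By \eqref{ssmall}, $\Theta^2\lesssim s/(M\mu)\le2n/(Mj)$. Hence $x_n\gtrsim\Theta\Psi$, and Theorem~\ref{optimal} is proved. \qed

\section{Convergence bounds from positivity}\label{positivity}

For $\mu$ near $1$, the slowest bounded semigroups need about $2N/(1-\mu)$ steps. We now show that classical Markov chains need at most about half as many.

\subsection{Kemeny's constant bounds the mixing time}

Let $T$ be a stochastic $D\times D$ matrix, $D\ge2$. Let its eigenvalues, with algebraic multiplicity, be $1,\lambda_1,\dots,\lambda_{D-1}$, where $|\lambda_i|\le\mu<1$. We again write $\gamma=1-\mu$. The mixing time $\tmix(\varepsilon)$ is the least $n$ with $\frac12\|T^n-T_\infty\|_{1\to1}\le\varepsilon$. Kemeny's constant is
\[
\kappa=\sum_{i=1}^{D-1}\frac1{1-\lambda_i},\qquad0<\kappa\le\frac{D-1}\gamma .
\]

\begin{theorem}\label{kemeny}
For $0<\sigma\le\gamma/8$ and $n\ge1$,
\begin{align}
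\|T^n-T_\infty\|_{1\to1}\le KD^3\exp\Big(-\sigma(n-\kappa)+\frac{K\sigma^2D}{\gamma^2}\Big).\label{kembound}
\end{align}
In particular, for $0<\varepsilon<1$ and $\ell=\log(D/\varepsilon)$,
\[
\tmix(\varepsilon)\le\kappa+K\,\frac{\sqrt{D\ell}+\ell}\gamma .
\]
\end{theorem}

The leading term is attained for every non-negative spectrum. Consider the pure birth chain of \cite{SRW,Jerison}, which stays at $i<D$ with probability $\lambda_i$ and otherwise moves to $i+1$. Its absorption time from state $1$ has mean $\kappa$ and variance at most $D/\gamma^2$. By Chebyshev's inequality, $\tmix(\varepsilon)\ge\kappa-\gamma^{-1}\sqrt{D/(1-\varepsilon)}$. Taking all $\lambda_i=\mu$ gives the following answer to Jerison's question.

\begin{corollary}
Fix $\varepsilon\in(0,1)$. The supremum of $\tmix(\varepsilon)$ over all chains with $D$ states and absolute spectral gap at least $\gamma$ is $(1+o(1))D/\gamma$ as $D\to\infty$, uniformly in $\gamma\in(0,1]$.
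\end{corollary}

\subsection{A determinant inequality}

Positivity enters through the next lemma. Its proof uses the standard description of resolvents and Schur complements as sums over paths.

\begin{lemma}\label{det}
Let $Z$ and $\wt Z$ be square matrices with $|Z_{xy}|\le\wt Z_{xy}$, and let all row sums of $\wt Z$ be smaller than $p$. Let $u>0$ and $q=p+8u$. Put $G=(p-Z)^{-1}$ and $H=(q-Z)^{-1}$, and define $\wt G,\wt H$ from $\wt Z$ in the same way. Then
\[
|\det(I-uG)|\le\det(I+u\wt G)\,\exp\big(-u\re\tr H+K\cE\big),\qquad\cE=u^2\tr\wt H^2 .
\]
\end{lemma}
\begin{proof}
The weight of a path is the product of the entries of $Z$ along it. Thus $H_{xy}$ is the sum over the paths from $x$ to $y$ of $q^{-l-1}$ times the weight, where $l$ is the length. A tilde always means that $Z$ is replaced by $\wt Z$.

For $v>0$ let $R(v)=(p+v-\wt Z)^{-1}$. Its row sums are at most $1/v$. Splitting paths at their first visit to $y$ shows $R_{xy}\le R_{yy}$. Hence $(R^2)_{yy}\le R_{yy}/v$, and so $vR(v)_{yy}$ is non-decreasing in $v$. Define
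\[
k_{xy}=\frac{u\wt H_{xy}\wt H_{yx}}{\wt H_{yy}},\qquad r_y=\sum_xk_{xy}.
\]
Since $\wt H=R(8u)$, we obtain
\begin{align}
r_y\le\frac18,\qquad\sum_yu\wt H_{yy}r_y=\cE,\qquad\tr k^2\le\cE,\qquad R(u)_{yy}\le8\wt H_{yy}.\label{kfacts}
\end{align}
For an index set $S\ni x$, let $H^S_x$ be the part of $H_{xx}$ that comes from paths avoiding $S\setminus\{x\}$. The closed paths at $x$ that visit $y$ contribute $\wt H_{xy}\wt H_{yx}/\wt H_{yy}$ to $\wt H_{xx}$. Therefore
\begin{align}
u|H_{xx}-H_x^S|\le\sum_{y\in S\setminus\{x\}}k_{xy}.\label{diagdiff}
\end{align}

\emph{Step 1: Minors with reduced diagonal.} Let $U\subset S$, let $G_U$ be the principal submatrix on $U$, and let $\Delta=\operatorname{diag}(H^S_x)_{x\in U}$. We claim that
\begin{align}
|\det(G_U-\Delta)|\le\det\wt G_U.\label{minor}
\end{align}
By the Schur complement formula, $G_U^{-1}=p-F$. Here $F_{xy}$ sums $p^{1-l}$ times the weight over the paths from $x$ to $y$ of length $l\ge1$ with no interior point in $U$. The matrix $\wt F/p$ consists of first return probabilities of the killed chain $\wt Z/p$. So the row sums of $\wt F$ are smaller than $p$. Since $|F_{xy}|\le\wt F_{xy}$, the formula
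\[
\det G_U=p^{-|U|}\exp\sum_{j\ge1}\frac{\tr F^j}{jp^j}
\]
shows that $|\det G_U|\le\det\wt G_U$.

Similarly $1/H_x^S=q-f_x$, where $f_x$ sums $q^{1-l}$ times the weight over the closed paths at $x$ of length $l\ge1$ with no interior point in $S$. Each such path occurs in $F_{xx}$ with a coefficient at least as large. Hence $|F_{xx}-f_x|\le\wt F_{xx}-\wt f_x$. Row $x$ of $I-\Delta(p-F)$ thus has $\ell^1$-norm
\[
\frac{|q-p+F_{xx}-f_x|+\sum_{y\ne x}|F_{xy}|}{|q-f_x|}\le\frac{q-p-\wt f_x+\sum_y\wt F_{xy}}{q-\wt f_x}\le1 .
\]
So this matrix has determinant of modulus at most $1$. As $G_U-\Delta=(I-\Delta(p-F))G_U$, the claim follows.

\emph{Step 2: Expansion.} Expanding in the diagonal entries gives
\[
\det(I-uG)=\sum_S(-u)^{|S|}\det\big(G_S-\operatorname{diag}(H_{xx})_{x\in S}\big)\prod_{x\notin S}(1-uH_{xx}).
\]
In each minor we write $H_{xx}=H_x^S+(H_{xx}-H_x^S)$, expand again, and apply \eqref{diagdiff} and \eqref{minor}. Since $u|H_{xx}|\le k_{xx}\le r_x\le1/8$, we have $|1-uH_{xx}|^{-1}\le e^{2r_x}\le2$. We obtain
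\begin{align}
|\det(I-uG)|\le\prod_x|1-uH_{xx}|\ \sum_U\det(u\wt G_U)\,\Sigma_U\prod_{y\in U}e^{2r_y},\label{expansion}
\end{align}
where
\[
\Sigma_U=\sum_{S\supset U}\ \prod_{x\in S\setminus U}\ \sum_{y\in S\setminus\{x\}}2k_{xy}.
\]

\emph{Step 3: Summation.} The quantity $\Sigma_U$ is a sum over directed graphs in which each point of $S\setminus U$ has exactly one outgoing edge, the edge $x\to y$ having weight $2k_{xy}$. Such a graph consists of trees rooted at the points of $U$, and of cycles of length at least two with a tree rooted at each of their points.

Let $w_y$ be the total weight of all trees rooted at $y$. Removing the root bounds this weight by $\prod_x(1+2k_{xy}w_x)$, with trees of smaller height on the right. Induction on the height gives $w_y\le e^{4r_y}<2$. Dropping all disjointness constraints,
\[
\Sigma_U\le\prod_{y\in U}e^{4r_y}\ \exp\sum_{j\ge2}\frac{\tr(4k)^j}j\le e^{16\cE}\prod_{y\in U}e^{4r_y}.
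\]
The last step uses \eqref{kfacts} and the fact that $4k$ is similar to a real symmetric matrix of spectral radius at most $1/2$.

The sum over $U$ in \eqref{expansion} is therefore at most
\[
e^{16\cE}\det\big(I+u\wt G\operatorname{diag}(e^{6r_y})\big)=e^{16\cE}\det\wt G\ \det(p+u-\wt Z+W),
\]
where $W=\operatorname{diag}(u(e^{6r_y}-1))$. Adding a non-negative diagonal matrix to $p+u-\wt Z$ decreases every path weight, and hence every entry of the inverse. Integrating the derivative of $\log\det$ and using \eqref{kfacts}, we get
\[
\log\frac{\det(p+u-\wt Z+W)}{\det(p+u-\wt Z)}\le\sum_yW_{yy}R(u)_{yy}\lesssim\cE .
\]
Note that $\det\wt G\,\det(p+u-\wt Z)=\det(I+u\wt G)$. Finally, $|1-z|\le e^{-\re z+|z|^2/2}$ bounds the product in front of the sum in \eqref{expansion} by $\exp(-u\re\tr H+\cE/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kemeny}]
Let $P=T^\top$, which has row sums $1$. For $P$ we use the operator norm on $\ell^\infty$. Put
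\[
s=1-\sigma,\qquad\eta=\sigma/D,\qquad p=1+2\eta,\qquad u=p-s,\qquad E=1+\sigma^2D/\gamma^2 .
\]
Then $\sigma\le u\le2\sigma\le\gamma/4$. Fix $\xi\in\mathbb C$ with $|\xi|=1$, a vector $f$ with $\|f\|_\infty\le1$, and a basis vector $e_j$. We apply Lemma~\ref{det} to
\[
Z=\xi P+\eta fe_j^\top,\qquad\wt Z=P+\eta\mathbf 1e_j^\top .
\]
Since $P\mathbf 1=\mathbf 1$, the eigenvalues of $\wt Z$ are $1+\eta,\lambda_1,\dots,\lambda_{D-1}$. Let $G_0$ and $H_0$ be the resolvents of $\xi P$ at $p$ and $q$. The determinant formula for rank one perturbations, used at $s$ and at $p$, gives
\begin{align}
1-\eta\,e_j^\top(s-\xi P)^{-1}f=\frac{\det(I-uG)}{\det(I-uG_0)}\,\big(1-\eta\,e_j^\top G_0f\big).\label{rankone}
\end{align}
The last factor has modulus at most $3/2$. The remaining quantities are estimated as follows.
\begin{enumerate}
\item We have $\cE\le1/64+u^2D/\gamma^2\lesssim E$.
\item We have $\det(I+u\wt G)=(D+3)\prod_i\big(1+\frac u{p-\lambda_i}\big)\le(D+3)e^{\sigma\kappa+KE}$. Here we used $\sum_i(p-\lambda_i)^{-1}=\kappa+O(\eta D/\gamma^2)$ and $u\kappa\le\sigma\kappa+1$.
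\item Since $\tr H-\tr H_0=\eta\,e_j^\top H_0Hf$ has modulus at most $\eta/(8u)^2$,
\[
u\tr H=u\tr H_0+O(1)=\sum_i\frac u{p-\xi\lambda_i}+O(E).
\]
\item Since $|s-\xi|\ge\frac13|p-\xi|$ and $|u/(p-\xi\lambda_i)|\le1/4$,
\[
|\det(I-uG_0)|=\Big|\frac{s-\xi}{p-\xi}\Big|\prod_i\Big|1-\frac u{p-\xi\lambda_i}\Big|\ge\frac13\exp\Big(-\re\sum_i\frac u{p-\xi\lambda_i}-KE\Big).
\]
\end{enumerate}
When Lemma~\ref{det} is inserted in \eqref{rankone}, the sums in the last two items cancel. As $\xi$, $f$ and $j$ were arbitrary,
\[
\max_{|\zeta|=s}\|(\zeta-P)^{-1}\|\lesssim\frac{D^2}\sigma\,e^{\sigma\kappa+KE}.
\]
Now $(T^n-T_\infty)^\top=\frac1{2\pi i}\oint_{|\zeta|=s}\zeta^n(\zeta-P)^{-1}d\zeta$. Applying \eqref{spijker} to the functions $e_j^\top(\zeta-P)^{-1}f$ gives \eqref{kembound} when $\sigma(n+1)\ge1$. When $\sigma(n+1)<1$, the bound \eqref{kembound} is trivial, because its left-hand side is at most $2$ and $\kappa>0$. The estimate for $\tmix$ follows on taking $\sigma=\frac\gamma8\min\{1,\sqrt{\ell/D}\}$.
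\end{proof}

\section{Conclusions}

For bounded semigroups with given degree and spectral radius, the worst possible distance to the asymptotic evolution is now known up to an absolute constant at all times. For classical chains with given size and gap, the worst mixing time is known asymptotically, including its constant.

Several finer questions remain open. We have not shown that the Jordan block is exactly extremal, and we do not claim that the dependence on $N$ in \eqref{newbound} is optimal. The error term in Theorem~\ref{kemeny} exceeds the width $\sqrt D/\gamma$ of the birth chain example by a factor $\sqrt{\log D}$. Finally, our upper bounds for semigroups apply to all quantum channels, but we do not know whether channels attain them.

\appendix
\section{Two estimates on a single Blaschke factor}

We use the notation $\gamma,\sigma,\delta,a,t,d$ of Section~\ref{main}, with $0<\mu<s<1$.

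\begin{lemma}\label{factor}
Let $\lambda=re^{i\alpha}$ with $0\le r\le\mu$, let $\zeta=se^{i\theta}$, and put
\[
u=\min\Big\{1,\ \frac{\mu-r}\delta+\frac{\mu s\,d(\theta,\alpha)^2}{\delta^2}\Big\}.
\]
Then, for all real $v$,
\[
\Big|\frac{\zeta-\lambda}{1-\bar\lambda\zeta}\Big|\ge te^{cau},\qquad0\le\frac{1+\mu}{1-\mu}-\frac{1-r^2}{|e^{i(\theta+v)}-\lambda|^2}\le\frac6\gamma\Big(u+\frac{\mu v^2}{\gamma^2}\Big).
\]
\end{lemma}
\begin{proof}
Write $d=d(\theta,\alpha)$. We have $(s-r)^2=\delta^2+\delta(\mu-r)+(\mu-r)(s-r)$ and $(\mu-r)(s-r)+4sr\ge\mu s$. Hence
\[
|\zeta-\lambda|^2=(s-r)^2+4sr\sin^2\frac d2\ge\delta^2+\delta(\mu-r)+\mu s\sin^2\frac d2\ge\delta^2\Big(1+\frac u{\pi^2}\Big).
\]
Since $\frac{1-r^2}{1-\mu^2}\le\frac{1-r}\gamma\le\frac{s-r}\delta$, it follows that
\[
\chi:=\frac{(1-r^2)\delta^2}{(1-\mu^2)|\zeta-\lambda|^2}\le\frac\delta{|\zeta-\lambda|}\le1-cu .
\]
The identity $|1-\bar\lambda\zeta|^2=|\zeta-\lambda|^2+(1-s^2)(1-r^2)$ now gives
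\[
t^2\Big|\frac{1-\bar\lambda\zeta}{\zeta-\lambda}\Big|^2=1-(1-t^2)(1-\chi)\le1-cau,
\]
because $1-t^2\ge a$. This proves the first estimate.

The lower bound in the second estimate is the usual bound on the Poisson kernel. For the upper bound let $\Delta=|e^{i(\theta+v)}-\lambda|^2$ and $p=(\mu-r)/\gamma$. Then $\Delta\le\gamma^2(1+p)^2+2\mu d^2+2\mu v^2$. As $1-r^2\ge1-\mu^2$, the difference in question is at most
\[
\frac2\gamma\Big(1-\frac{\gamma^2}\Delta\Big)\le\frac2\gamma\min\Big\{1,\ 3p+\frac{2\mu d^2}{\gamma^2}+\frac{2\mu v^2}{\gamma^2}\Big\}.
\]
The claim follows from $\delta\le\gamma$ and $s\gamma^2-\delta^2=(1-s)(s-\mu^2)\ge0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{HSZ} S.~Houache, O.~Szehr and R.~Zarouf, Sch\"affer's matrix inequality: the exact asymptotic constant, arXiv:2608.20217 (2026).
\bibitem{Jerison} D.~Jerison, General mixing time bounds for finite Markov chains via the absolute spectral gap, arXiv:1310.8021 (2013).
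\bibitem{Nik} N.~K.~Nikolski, Condition numbers of large matrices, and analytic capacities, St.~Petersburg Math.~J. 17 (2006), 641--682.
\bibitem{Ptak} V.~Pt\'ak, Spectral radius, norms of iterates, and the critical exponent, Linear Algebra Appl. 1 (1968), 245--260.
\bibitem{Spijker} M.~N.~Spijker, On a conjecture by LeVeque and Trefethen related to the Kreiss matrix theorem, BIT 31 (1991), 551--555.
\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Szehr} O.~Szehr, Eigenvalue estimates for the resolvent of a non-normal matrix, arXiv:1305.7208 (2013).
\bibitem{SRW} O.~Szehr, D.~Reeb and M.~M.~Wolf, Spectral convergence bounds for classical and quantum Markov processes, Commun. Math. Phys. 333 (2015), 565--595.
\bibitem{SZ} O.~Szehr and R.~Zarouf, A constructive approach to Sch\"affer's conjecture, arXiv:1705.10704 (2017).
\bibitem{Young} N.~J.~Young, Norms of matrix powers, Comment. Math. Univ. Carolinae 19 (1978), 415--430.
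\end{thebibliography}
\end{document}
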